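\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Exotic characters of abelian algebra groups\\ and Eggert's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
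Let $\fkn$ be a finite-dimensional nilpotent algebra over a finite field $\FF_q$ of characteristic $p$. The algebra group $1+\fkn$ may have ``exotic'' characters, with values outside $\QQ(\zeta_p)$. Marberg constructed such characters for the unitriangular groups out of the abelian groups $\A_n(q)$ of unitriangular Toeplitz matrices. We show that every abelian algebra group is isomorphic to a unique direct product of the groups $\A_{p^e+1}(q)$. This classifies the maximal abelian subgroups of unitriangular groups up to isomorphism, and gives a sharp bound on the number of exotic characters of an abelian algebra group. The main step is a proof of Eggert's conjecture from 1971, that $\dim\fkn\geq p\dim\fkn^{(p)}$ when $\fkn$ is commutative. We deduce it from an inequality that does not require commutativity: if $r$ is a power of $p$, then modulo commutators the $r$th powers in $\fkn$ span a space of dimension at most $\frac1r\dim\fkn$.
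\end{abstract}

\section{Introduction}

Let $\fkn$ be a finite-dimensional nilpotent associative algebra over a finite field $\FF_q$ of characteristic $p$, and let $G=1+\fkn$ be its algebra group. The basic example is the group $\UT_n(q)$ of $n\times n$ unitriangular matrices. Although the additive group of $\fkn$ has exponent $p$, the group $G$ can have ``exotic'' irreducible characters, whose values do not all lie in the cyclotomic field $\QQ(\zeta_p)$. Isaacs and Karagueuzian \cite{IK} discovered this for $\UT_{13}(2)$.

Marberg \cite{M} explained where such characters come from. Write $\A_n(q)$ for the abelian group of matrices in $\UT_n(q)$ that are constant along each diagonal. When $r>1$ is a power of $p$, he locates $\A_{r+1}(q)$ as a subquotient of $\UT_{6r+1}(q)$, and induces its linear characters of order $pr$ to irreducible characters with values outside $\QQ(\zeta_r)$. It is then natural to ask what other abelian algebra groups there are, and whether any of them has exotic characters in greater supply.

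This question is older than its character-theoretic motivation. If $\fkn$ is commutative, then its $p$th powers form a subalgebra $\fkn^{(p)}$. In 1971 Eggert \cite{E} conjectured that
\begin{equation}\label{eggert}
\dim\fkn\geq p\cdot\dim\fkn^{(p)},
\end{equation}
and he observed that this inequality would determine which abelian groups are algebra groups. He proved it when $\dim\fkn^{(p)}\leq2$. It was later established for $\dim\fkn^{(p)}=3$ by Bautista \cite{Ba} and Stack \cite{St}, for $\dim\fkn^{(p)}=4$ by Amberg and Kazarin \cite{AK}, for certain graded algebras by McLean \cite{Mc1,Mc2}, and for algebras with two generators by Korbel\'a\v{r} \cite{Ko}. A general proof published in \cite{H} turned out to be incorrect. Bergman \cite{Be} surveys the problem. As far as we know, it had not been settled for any prime.

We prove Eggert's conjecture as a special case of the following theorem. Here $\fkn^{(r)}$ denotes the span of the $r$th powers in $\fkn$, and $[\fkn,\fkn]$ the span of the elements $XY-YX$.

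\begin{theorem*}
Let $\fkn$ be a finite-dimensional nilpotent associative algebra over any field of characteristic $p$, and let $r$ be a power of $p$. Then
\[
\dim\fkn\ \geq\ r\cdot\dim\Bigl(\bigl(\fkn^{(r)}+[\fkn,\fkn]\bigr)\big/[\fkn,\fkn]\Bigr).
\]
In particular, (\ref{eggert}) holds whenever $\fkn$ is commutative.
\end{theorem*}

The proof is short, and it involves no induction on $\fkn$ and no grading. From $d$ elements whose $r$th powers are independent modulo commutators we build a single polynomial in $d$ variables. Nilpotency forces its degree to be at most $\dim\fkn-d$. On the other hand, a count of cyclic words shows that it contains a monomial of degree $(r-1)d$.

For algebra groups, the consequence is that Marberg's examples already account for all abelian ones.

\begin{theorem*}
Every abelian algebra group $G$ over $\FF_q$ is isomorphic to a direct product of groups $\A_{p^e+1}(q)$ with $e\geq0$, and the factors are unique up to order. If $r>1$ is a power of $p$, then at least $|G|^{1-1/r}$ irreducible characters of $G$ have values in $\QQ(\zeta_r)$. This bound is attained by $\A_{r+1}(q)$.
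\end{theorem*}

Thus the abelian algebra groups of order $q^n$ are counted, up to isomorphism, by the partitions of $n$ into powers of $p$. The same products are exactly the groups that occur as maximal abelian subgroups of the groups $\UT_n(q)$.

Our inequality has further applications. It describes the unit groups of the finite commutative rings of characteristic $p$, and it proves the semigroup form of Eggert's conjecture discussed in \cite{Be}. Its noncommutative case bounds the number of conjugacy classes of $r$th powers in an arbitrary finite group in terms of the Cartan matrix.

One natural statement is not reached by these methods. For any algebra group $G$, our theorem says that a proportion at least $|G|^{-1/r}$ of the Kirillov functions of degree one are trivial on all $r$th powers. However, such functions need not be as numerous as the linear characters \cite{J}, so the following remains open when $G$ is not abelian.

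\begin{question*}
Let $r>1$ be a power of $p$. Does a proportion at least $|G|^{-1/r}$ of the linear characters of every algebra group $G$ take values in $\QQ(\zeta_r)$?
\end{question*}

\section{Preliminaries}

This section fixes notation and translates our questions about characters into questions about powers in an algebra. Everything in it is standard.

\subsection{Conventions and notation}

All algebras are associative and finite-dimensional, and they need not have an identity. Throughout, $p$ is a prime and $q$ is a power of $p$. We set $\zeta_m=e^{2\pi i/m}$ and $[d]=\{1,2,\dots,d\}$.

Let $\fkn$ be an algebra over a field $K$ of characteristic $p$. A \emph{trace} on $\fkn$ is a linear map $\lambda:\fkn\to K$ with $\lambda(XY)=\lambda(YX)$ for all $X,Y\in\fkn$. For a power $r$ of $p$, put
\[
\rho_r(\fkn)=\dim\Bigl(\bigl(\fkn^{(r)}+[\fkn,\fkn]\bigr)\big/[\fkn,\fkn]\Bigr).
\]
If $\fkn$ is commutative, then every linear map $\fkn\to K$ is a trace and $\rho_r(\fkn)=\dim\fkn^{(r)}$.

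For an abelian group $G$ we write $G^r$ for the subgroup of $r$th powers. A finite abelian $p$-group is determined up to isomorphism by the orders of the subgroups $G^{p^i}$ for $i\geq0$.

\subsection{Algebra groups}

If $\fkn$ is a nilpotent $\FF_q$-algebra, then its \emph{algebra group} $1+\fkn$ consists of the symbols $1+X$ for $X\in\fkn$, with product $(1+X)(1+Y)=1+(X+Y+XY)$; see \cite{I}. This group is abelian exactly when $\fkn$ is commutative. A direct sum of algebras gives the direct product of their groups. For every power $r$ of $p$ we have $(1+X)^r=1+X^r$.

\begin{observation}\label{powers}
Let $\fkn$ be a commutative nilpotent $\FF_q$-algebra, let $G=1+\fkn$, and let $r$ be a power of $p$.
\begin{enumerate}
\item[(1)] The set $\{X^r:X\in\fkn\}$ is a subalgebra, so it equals $\fkn^{(r)}$. Hence $G^r=1+\fkn^{(r)}$ and $(\fkn^{(r)})^{(p)}=\fkn^{(pr)}$.
\item[(2)] If $r>1$, then exactly $|G:G^r|$ irreducible characters of $G$ have values in $\QQ(\zeta_r)$.
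\end{enumerate}
\end{observation}

\begin{proof}
The map $X\mapsto X^r$ preserves sums and products, and $c\mapsto c^r$ permutes $\FF_q$. This gives (1). When $r>1$, the roots of unity of $p$-power order in $\QQ(\zeta_r)$ are the $r$th roots of unity. A linear character of $G$ therefore has values in this field exactly when it is trivial on $G^r$.
\end{proof}

\subsection{The groups $\A_n(q)$}

For $n\geq2$, let $\fka_n(q)$ be the algebra of strictly upper triangular $n\times n$ matrices over $\FF_q$ that are constant along each diagonal, so that $\A_n(q)=1+\fka_n(q)$. We identify $\fka_n(q)$ with $t\FF_q[t]/(t^n)$. Its subalgebra of $r$th powers has basis $\{t^{rj}:1\leq rj<n\}$, so
\begin{equation}\label{toeplitz}
\dim\fka_n(q)^{(r)}=\left\lfloor\frac{n-1}{r}\right\rfloor\qquad\text{for every power $r$ of $p$.}
\end{equation}
For instance, $\A_2(q)$ is the additive group of $\FF_q$, while $\A_3(2)\cong\ZZ/4$ and $\A_5(2)\cong\ZZ/8\times\ZZ/2$.

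\subsection{Kirillov functions of degree one}

Fix a nontrivial character $\theta$ of the additive group of $\FF_q$. For $G=1+\fkn$ and a linear map $\lambda:\fkn\to\FF_q$, define $\theta_\lambda(1+X)=\theta(\lambda(X))$. The \emph{Kirillov function} of $\lambda$ is $|\Omega|^{-1/2}\sum_{\mu\in\Omega}\theta_\mu$, where $\Omega$ is the orbit of $\lambda$ under conjugation by $G$. Its degree, meaning its value at the identity, is one exactly when $\lambda$ is fixed by $G$. This happens exactly when $\lambda$ is a trace.

\begin{observation}\label{kirillov}
Among the Kirillov functions of $G$ of degree one, those equal to $1$ at every $r$th power make up a proportion $q^{-\rho_r(\fkn)}$.
\end{observation}

\begin{proof}
Let $\lambda$ be a trace. We have $\theta_\lambda((1+cX)^r)=\theta(c^r\lambda(X^r))$, and $c^r$ runs over $\FF_q$ as $c$ does. So $\theta_\lambda$ is $1$ at every $r$th power if and only if $\lambda$ vanishes on $\fkn^{(r)}$. This imposes $\rho_r(\fkn)$ independent linear conditions on $\lambda$.
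\end{proof}

\section{Powers and traces in nilpotent algebras}

In this section we prove the first theorem of the introduction, which we restate as follows.

\begin{theorem}\label{main}
If $\fkn$ is a nilpotent algebra over a field $K$ of characteristic $p$, and $r$ is a power of $p$, then $\dim\fkn\geq r\cdot\rho_r(\fkn)$.
\end{theorem}

\begin{remark}
By (\ref{toeplitz}), equality holds for $\fka_{rd+1}(q)$ for every $d\geq1$. Nilpotency is essential, as the algebra $K^n$ shows.
\end{remark}

For the rest of the section, let $n=\dim\fkn$. Fix an integer $d\geq1$, elements $Y_1,\dots,Y_d\in\fkn$, and linear maps $\lambda_1,\dots,\lambda_d:\fkn\to K$. Extend scalars to the polynomial ring $K[x_1,\dots,x_d]$ in commuting variables, and set $X=x_1Y_1+\dots+x_dY_d$. Define
\begin{equation}\label{delta}
M_{ij}=\lambda_i\bigl(Y_j+XY_j+X^2Y_j+\cdots\bigr)\qquad\text{and}\qquad\Delta=\det\,(M_{ij})_{i,j\in[d]}.
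\end{equation}
The sums are finite because $\fkn$ is nilpotent, so $\Delta\in K[x_1,\dots,x_d]$. The proof has three steps:
\begin{enumerate}
\item We bound the degree of $\Delta$ by $n-d$.
\item When the $\lambda_i$ are traces, we compute the coefficient of $(x_1\cdots x_d)^{r-1}$ in $\Delta$.
\item We choose the $Y_j$ and $\lambda_i$ so that this coefficient is nonzero.
\end{enumerate}

\subsection{A determinant of small degree}

The individual entries $M_{ij}$ can have degree as large as $n-1$, but the terms of high degree cancel in the determinant. This follows from a familiar bordered determinant identity.

\begin{lemma}\label{degree}
Every monomial occurring in $\Delta$ has total degree at most $n-d$.
\end{lemma}

\begin{proof}
Choose a basis of $\fkn$ adapted to the chain $\fkn\supset\fkn^2\supset\fkn^3\supset\cdots$. In this basis, left multiplication by $X$ has a strictly triangular $n\times n$ matrix $N$, whose entries are linear forms in $x_1,\dots,x_d$. In particular $\det(I-N)=1$ and $(I-N)^{-1}=I+N+N^2+\cdots$.

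Let $P$ be the $n\times d$ matrix whose columns are the coordinate vectors of $Y_1,\dots,Y_d$. Let $Q$ be the $d\times n$ matrix whose rows represent $\lambda_1,\dots,\lambda_d$. Both have entries in $K$, and $(M_{ij})=Q(I-N)^{-1}P$. Taking a Schur complement gives
\[
\det\begin{pmatrix}I-N&P\\-Q&0\end{pmatrix}=\det(I-N)\cdot\det\bigl(Q(I-N)^{-1}P\bigr)=\Delta.
\]
Expand the left side as a sum over permutations. In a nonzero term, each of the last $d$ rows contributes an entry of $-Q$, and each of the last $d$ columns contributes an entry of $P$. These $2d$ factors are constants. The remaining $n-d$ factors are entries of $I-N$, and each has degree at most one.
\end{proof}

\subsection{Expansion over cyclic words}

Let $w=j_1j_2\cdots j_m$ be a nonempty word in the alphabet $[d]$. Write $|w|=m$ and $Y_w=Y_{j_1}Y_{j_2}\cdots Y_{j_m}$. Let $c_j(w)$ be the number of occurrences of $j$ in $w$, and let $c(w)$ be the row vector $(c_1(w),\dots,c_d(w))$. For a vector $\alpha$ of nonnegative integers, write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$.

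A nonempty word is \emph{primitive} if it is not a power of a shorter word. We need two elementary facts \cite[Chapter 1]{Lo}. Each nonempty word equals $v^s$ for a unique primitive word $v$ and a unique $s\geq1$. The $|v|$ cyclic rotations of a primitive word $v$ are distinct and primitive.

Let $\cL$ contain one word from each rotation class of primitive words. The next lemma is a logarithmic derivative of Amitsur's formula for the determinant of a sum of matrices \cite{Am,RS}. We prove it directly.

\begin{lemma}\label{necklace}
If $\lambda_i$ is a trace, then for each $j\in[d]$,
\[
x_jM_{ij}=\sum_{w\in\cL}\ \sum_{s\geq1}c_j(w)\,\lambda_i(Y_w^s)\,x^{s\,c(w)}.
\]
\end{lemma}

\begin{proof}
Expanding the powers of $X$ in (\ref{delta}) gives $x_jM_{ij}=\sum_u\lambda_i(Y_u)\,x^{c(u)}$, where $u$ runs over all words ending in $j$. Each such word is uniquely of the form $u=v^s$, where $s\geq1$ and $v$ is a rotation of some $w\in\cL$ that ends in $j$. In this case $u$ is a rotation of $w^s$. Hence $c(u)=s\,c(w)$, and $\lambda_i(Y_u)=\lambda_i(Y_w^s)$ since $\lambda_i$ is a trace. Exactly $c_j(w)$ of the rotations of $w$ end in $j$, and the formula follows.
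\end{proof}

The characteristic of $K$ enters only in the following step.

\begin{lemma}\label{coefficient}
Suppose that $\lambda_1,\dots,\lambda_d$ are traces and that $r$ is a power of $p$. Then the coefficient of $(x_1\cdots x_d)^{r-1}$ in $\Delta$ is $\det\bigl(\lambda_i(Y_j^r)\bigr)_{i,j\in[d]}$.
\end{lemma}

\begin{proof}
The matrix $(x_jM_{ij})$ has determinant $x_1\cdots x_d\,\Delta$. By Lemma \ref{necklace}, its $i$th row is
\[
\sum_{w\in\cL}\sum_{s\geq1}\lambda_i(Y_w^s)\,x^{s\,c(w)}\cdot c(w).
\]
Since the determinant is linear in each row, we obtain
\begin{equation}\label{expansion}
x_1\cdots x_d\,\Delta=\sum_{w_1,\dots,w_d\in\cL}\ \sum_{s_1,\dots,s_d\geq1}\det(C)\,\Bigl(\prod_{i=1}^d\lambda_i(Y_{w_i}^{s_i})\Bigr)\,x^{sC}.
\end{equation}
Here $s=(s_1,\dots,s_d)$, and $C$ is the $d\times d$ integer matrix with rows $c(w_1),\dots,c(w_d)$.

Consider a nonzero term of (\ref{expansion}) that contributes to the coefficient of $(x_1\cdots x_d)^r$. Then
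\[
sC=(r,r,\dots,r),
\]
and $\det(C)$ is not divisible by $p$. Multiplying this equation on the right by the adjugate of $C$ shows that $r$ divides $\det(C)\,s_i$ for each $i$. As $r$ is a power of $p$, it divides each $s_i$, and so $s_i\geq r$.

Adding the coordinates of $sC$ gives $\sum_{i=1}^ds_i|w_i|=rd$. Each of the $d$ summands is at least $r$, so $s_i=r$ and $|w_i|=1$ for all $i$. The words $w_i$ are thus single letters, and they are distinct because $\det(C)\neq0$. So $w_i=\sigma(i)$ for a permutation $\sigma$ of $[d]$, and $\det(C)=\mathrm{sgn}(\sigma)$.

Conversely, each permutation gives a term of (\ref{expansion}) with monomial $(x_1\cdots x_d)^r$. The required coefficient is therefore $\sum_\sigma\mathrm{sgn}(\sigma)\prod_i\lambda_i(Y_{\sigma(i)}^r)$.
\end{proof}

\begin{remark}
The forms $\omega_i=\sum_jM_{ij}\,dx_j$ are, up to sign, the pullbacks along $x\mapsto1-X$ of bi-invariant $1$-forms on the algebraic group $1+\fkn$. We have $\omega_1\wedge\dots\wedge\omega_d=\Delta\,dx_1\wedge\dots\wedge dx_d$. In these terms, Lemma \ref{coefficient} is an instance of the multiplicativity of Cartier's operator \cite{Ca} on closed forms, which is what suggested it.
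\end{remark}

\subsection{The inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\rho_r(\fkn)$. We may assume that $d\geq1$. Choose $Y_1,\dots,Y_d\in\fkn$ whose $r$th powers are linearly independent modulo $[\fkn,\fkn]$. Traces are the linear forms on $\fkn/[\fkn,\fkn]$, so there are traces $\lambda_1,\dots,\lambda_d$ with $\lambda_i(Y_j^r)=\delta_{ij}$.

By Lemma \ref{coefficient}, the monomial $(x_1\cdots x_d)^{r-1}$ occurs in $\Delta$ with coefficient $1$. By Lemma \ref{degree}, we have $(r-1)d\leq n-d$. Thus $n\geq rd$.
\end{proof}

Taking $\fkn$ commutative and $r=p$ proves Eggert's conjecture. Combined with Observation \ref{kirillov}, the theorem also gives the bound for Kirillov functions stated in the introduction, since $q^{-\rho_r(\fkn)}\geq|G|^{-1/r}$.

\begin{example}
Let $p=r=3$ and $\fkn=\fka_7(3)$, so that $n=6$. Take $Y_1=t$ and $Y_2=t^2$, and let $\lambda_1$ and $\lambda_2$ extract the coefficients of $t^3$ and $t^6$. Expanding $(1-x_1t-x_2t^2)^{-1}$ modulo $3$ gives
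\[
\Delta=\det\begin{pmatrix}x_1^2+x_2&x_1\\x_1^5+x_1^3x_2&x_1^4+x_2^2\end{pmatrix}=x_1^2x_2^2+x_2^3.
\]
The terms of degrees $6$ and $5$ cancel, as Lemma \ref{degree} requires. The monomial $x_1^2x_2^2$ survives, as Lemma \ref{coefficient} requires.
\end{example}

\section{Applications to algebra groups}

We now classify the abelian algebra groups, and then apply the classification to the unitriangular groups. The last subsection collects consequences of Theorem \ref{main} in other settings.

\subsection{Abelian algebra groups}

The following statement contains the second theorem of the introduction. The passage from (\ref{eggert}) to a classification of this kind is due to Eggert \cite{E}.

\begin{theorem}\label{classification}
For a finite abelian $p$-group $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is isomorphic to an algebra group over $\FF_q$.
\item[(b)] There are integers $d_0,d_1,d_2,\dots$ with $|G^{p^i}|=q^{d_i}$ and $d_i\geq p\,d_{i+1}$ for all $i\geq0$.
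\item[(c)] $G\cong\prod_{e\geq0}\A_{p^e+1}(q)^{m_e}$ for some integers $m_e\geq0$, where the exponents denote direct powers.
\end{enumerate}
When these conditions hold, $m_e=d_e-p\,d_{e+1}$. Moreover, if $r>1$ is a power of $p$, then at least $|G|^{1-1/r}$ irreducible characters of $G$ have values in $\QQ(\zeta_r)$. Equality holds if and only if $m_e=0$ whenever $p^e<r$.
\end{theorem}

\begin{proof}
Suppose $G=1+\fkn$, and put $d_i=\dim\fkn^{(p^i)}$. Then $|G^{p^i}|=q^{d_i}$ by Observation \ref{powers}. Applying Theorem \ref{main} to the commutative algebra $\fkn^{(p^i)}$ gives $d_i\geq p\,d_{i+1}$. So (a) implies (b). Clearly (c) implies (a).

Let $H$ be a product as in (c). By (\ref{toeplitz}), we have
\begin{equation}\label{orders}
\log_q|H^{p^i}|=\sum_{e\geq i}m_e\,p^{e-i}\qquad\text{for all }i\geq0.
\end{equation}
If (b) holds and we set $m_e=d_e-p\,d_{e+1}\geq0$, then this sum telescopes to $d_i$. Hence $|H^{p^i}|=|G^{p^i}|$ for all $i$, and $H\cong G$. So (b) implies (c). Conversely, if $G\cong H$, then (\ref{orders}) forces $m_e=d_e-p\,d_{e+1}$.

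Finally let $r=p^k>1$. By (\ref{orders}), we have $d_0-r\,d_k=\sum_{e<k}m_ep^e\geq0$. By Observation \ref{powers}, the number of irreducible characters with values in $\QQ(\zeta_r)$ is $q^{d_0-d_k}$. The last two assertions follow.
\end{proof}

Since $|\A_{p^e+1}(q)|=q^{p^e}$, the isomorphism classes of abelian algebra groups of order $q^n$ over $\FF_q$ correspond to the partitions of $n$ into powers of $p$.

\begin{example}
The group $(\ZZ/8)^a\times(\ZZ/2)^b$ has $d_0=3a+b$, $d_1=2a$, and $d_2=a$ when $q=2$. It is therefore an algebra group over $\FF_2$ if and only if $b\geq a$.
\end{example}

\begin{remark}
Caranti, Dalla Volta, and Sala \cite{CDS} showed that the abelian regular subgroups of the affine group $\mathrm{AGL}_n(q)$ are the algebra groups of the commutative nilpotent algebra structures on $\FF_q^n$. Theorem \ref{classification} thus also lists the isomorphism types of these subgroups.
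\end{remark}

\subsection{The unitriangular groups}

\begin{corollary}
A nontrivial group is isomorphic to a maximal abelian subgroup of $\UT_n(q)$ for some $n$ if and only if it is isomorphic to a direct product of groups $\A_{p^e+1}(q)$. Each such product of order $q^{n-1}$ occurs in $\UT_n(q)$.
\end{corollary}

\begin{proof}
A maximal abelian subgroup $B$ of an algebra group $1+\fkn$ is its own centralizer. So $B=1+\mathfrak b$, where $\mathfrak b$ is the subalgebra of elements of $\fkn$ that commute with every element of $B-1$. Theorem \ref{classification} therefore applies to $B$.

Conversely, let $\fka$ be a commutative nilpotent $\FF_q$-algebra of dimension $n-1$. Let the unital algebra $R=\FF_q\oplus\fka$ act on itself by multiplication. In a basis adapted to the chain $R\supset\fka\supset\fka^2\supset\cdots$, this embeds $1+\fka$ in $\UT_n(q)$. A linear map of $R$ that commutes with $1+\fka$ is $R$-linear, so it is multiplication by an element of $R$. It is unipotent only if that element lies in $1+\fka$. Thus $1+\fka$ is its own centralizer in $\UT_n(q)$.
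\end{proof}

We can also constrain the exotic characters produced by Marberg's method. Let $G=1+\fkn$ be any algebra group and let $\lambda:\fkn\to\FF_q$ be linear. The construction in \cite[Section 2.5]{M} attaches to $\lambda$ a subalgebra $\mathfrak s\subset\fkn$ and a two-sided ideal $\mathfrak l$ of $\mathfrak s$. Write $S=1+\mathfrak s$ and $L=1+\mathfrak l$. The restriction $\vartheta$ of $\theta_\lambda$ to $L$ is a linear character, and one defines $\xi_\lambda=\Ind_L^G(\vartheta)$. By \cite[Theorem 2.1]{M}, induction from $S$ to $G$ is a bijection from the irreducible constituents of $\Ind_L^S(\vartheta)$ to those of $\xi_\lambda$.

The hypotheses of the next result hold for the characters of $\UT_n(q)$ in \cite[Proposition 3.2]{M}.

\begin{corollary}
Suppose that $S/L$ is abelian of order $N$, and that $\vartheta$ extends to a linear character of $S$. Then $\xi_\lambda$ has exactly $N$ irreducible constituents. For each power $r>1$ of $p$, the number of them with values in $\QQ(\zeta_r)$ is either zero or at least $N^{1-1/r}$.
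\end{corollary}

\begin{proof}
The constituents of $\Ind_L^S(\vartheta)$ are the $N$ extensions of $\vartheta$ to $S$. They form a coset of the character group of the abelian algebra group $S/L\cong1+\mathfrak s/\mathfrak l$. The extensions $\omega$ with $\omega^r=1$, if there are any, form a coset of its $r$-torsion subgroup. This subgroup has order at least $N^{1-1/r}$ by Theorem \ref{classification}.

An automorphism of $\CC$ that fixes $\zeta_r$ also fixes $\vartheta$. It therefore permutes both sets of constituents, compatibly with induction. Since induction is a bijection between these sets, $\Ind_S^G(\omega)$ has values in $\QQ(\zeta_r)$ if and only if $\omega$ does, that is, if and only if $\omega^r=1$.
\end{proof}

\subsection{Rings, semigroups, and finite groups}

Our first consequence solves Fuchs' problem of recognizing unit groups, for finite commutative rings of prime characteristic.

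\begin{corollary}
A finite abelian group is the unit group of a finite commutative ring of characteristic $p$ if and only if it is a direct product of groups of the form
\[
\FF_q^\times\times\prod_{e\geq0}\A_{p^e+1}(q)^{m_e},
\]
where the power $q$ of $p$ and the integers $m_e\geq0$ may vary from factor to factor.
\end{corollary}

\begin{proof}
Such a ring is a product of local rings. A finite commutative local ring of characteristic $p$ contains a copy of its residue field $\FF_q$. So it has the form $\FF_q\oplus\fkn$ for a commutative nilpotent $\FF_q$-algebra $\fkn$, and every such $\fkn$ occurs. Its unit group is $\FF_q^\times\times(1+\fkn)$, and we apply Theorem \ref{classification}.
\end{proof}

Next is the semigroup form of Eggert's conjecture \cite{Be}, in which the exponent is arbitrary.

\begin{corollary}
Let $T$ be a finite commutative nilpotent semigroup with zero. For $m\geq1$, let $T^{(m)}=\{t^m:t\in T\}$. Then $|T|-1\geq m\,(|T^{(m)}|-1)$.
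\end{corollary}

\begin{proof}
Each $T^{(a)}$ is again a finite commutative nilpotent semigroup with zero, and $(T^{(a)})^{(b)}=T^{(ab)}$. So we may assume that $m=p$ is prime. Let $\fkn$ be the $\FF_p$-algebra with basis $T\setminus\{0\}$ and multiplication inherited from $T$. Then $\fkn^{(p)}$ has basis $T^{(p)}\setminus\{0\}$, and Theorem \ref{main} gives the result.
\end{proof}

The last application uses Theorem \ref{main} for algebras that need not be commutative.

\begin{corollary}
Let $\Gamma$ be a finite group, let $(c_{ij})_{i,j\in[\ell]}$ be its Cartan matrix in characteristic $p$, and let $r$ be a power of $p$. Then the number of conjugacy classes of $\Gamma$ that consist of $r$th powers is at most $\sum_{i=1}^\ell\lceil c_{ii}/r\rceil$.
\end{corollary}

\begin{proof}
Let $B=K\Gamma$, where $K$ is algebraically closed of characteristic $p$. The $p$th power map induces a well-defined additive map on $B/[B,B]$; this is a classical fact due to Brauer, for which see \cite{Ku}. The quotient has a basis indexed by the conjugacy classes of $\Gamma$. Hence the number to be bounded is $\rho_r(B)$.

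Let $e_1,\dots,e_\ell$ represent the conjugacy classes of primitive idempotents of $B$. Then $e_iBe_i=Ke_i\oplus\fkn_i$, where $\fkn_i$ is a nilpotent algebra of dimension $c_{ii}-1$. Write $1=\sum_kf_k$ as a sum of orthogonal primitive idempotents. Modulo $[B,B]$, any $b\in B$ is congruent to $\sum_kf_kbf_k$. Each summand is conjugate, and hence congruent, to an element of some $e_iBe_i$.

By additivity, the image of $B^{(r)}$ in $B/[B,B]$ is therefore spanned by the images of the elements $e_i$ and the subspaces $\fkn_i^{(r)}$. The image of $\fkn_i^{(r)}$ has dimension at most $\rho_r(\fkn_i)$. Theorem \ref{main} now gives
\[
\rho_r(B)\leq\sum_{i=1}^\ell\left(1+\left\lfloor\frac{c_{ii}-1}{r}\right\rfloor\right)=\sum_{i=1}^\ell\left\lceil\frac{c_{ii}}{r}\right\rceil.\qedhere
\]
\end{proof}

\begin{remark}
For $r=1$ this is the known bound on the class number by the trace of the Cartan matrix; see \cite{KW}. For large $r$ both sides equal the number $\ell$ of $p$-regular classes. Cyclic $p$-groups attain the bound for every $r$.
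\end{remark}

\end{document}
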